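\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Dyson models: sharp conditions]{Sharp conditions for concentration and for eigenfunctions of transfer operators in Dyson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For ferromagnetic Dyson models with arbitrary summable couplings, we give necessary and sufficient conditions for Gaussian concentration, for the existence of a continuous principal eigenfunction of the transfer operator, and, when $\beta<\beta_c$, for the existence of an integrable one. For the couplings $k^{-\alpha}$ with $\alpha\le\frac32$ and $\beta<\beta_c$, the eigenfunction lies in every $L^p$, $p<\infty$, but is essentially unbounded on every cylinder. This proves a conjecture of van Enter, Fern\'andez, Makhmudov and Verbitskiy. At $\beta=\beta_c$, for every $\alpha\in(1,2)$, there is no integrable eigenfunction.
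\end{abstract}

\maketitle

\section{Introduction}

The Dyson model is the Ising chain with long-range ferromagnetic pair couplings. It is a natural test of how much of Ruelle's Perron--Frobenius theorem survives when a phase transition is possible. Fix $J:\N=\{1,2,\dots\}\to[0,\infty)$ with $0<\sum_kJ(k)<\infty$. The \emph{Dyson interaction} $\Phi$ on $X:=\{\pm1\}^\Z$ and the associated potential on $X_+:=\{\pm1\}^{\Z_+}$ are
\[
\Phi_{\{i,j\}}(\omega):=-J(|i-j|)\,\omega_i\omega_j\quad(i\ne j),\qquad \phi(x):=\sum_{k\ge1}J(k)\,x_0x_k .
\]
Throughout, $\beta>0$, and $\beta_c\in(0,\infty]$ is the supremum of those $\beta$ for which $\beta\Phi$ has a single Gibbs measure. The \emph{standard} model has $J(k)=k^{-\alpha}$, and then $\beta_c<\infty$ for $1<\alpha\le2$ \cite{Dyson,FS}. We write $\mu$ for the Gibbs measure with free boundary conditions, $\mu_+$ for its marginal on $X_+$, $\sigma_i$ for the spin at $i$, and
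\[
\chi:=\sum_{i\in\Z}\mu(\sigma_0\sigma_i),\qquad r_i:=\sum_{k\ge i}J(k)\quad(i\ge1).
\]

The \emph{transfer operator}
\[
\La f(x)=\La_{\beta\phi}f(x):=\sum_{a=\pm1}e^{\beta\phi(ax)}f(ax)
\]
has spectral radius $\lambda=e^{P(\beta\phi)}$ on $C(X_+)$, where $P$ is the pressure. Its \emph{eigenprobabilities}, the probability measures $\nu$ with $\La^*\nu=\lambda\nu$, coincide with the Gibbs measures of the model on $\Z_+$ \cite{CLS}. When $\beta\Phi$ has one Gibbs measure, there is one eigenprobability. A \emph{principal eigenfunction} is a non-zero solution of $\La h=\lambda h$; for $h\in L^1(\nu)$ the equation is meant $\nu$-almost everywhere.

A probability measure $\tau$ on $X$ or $X_+$ satisfies the \emph{Gaussian Concentration Bound} (GCB) with constant $D$ if
\[
\tau\big(e^{F-\tau(F)}\big)\le \exp\Big(D\sum_i(\delta_iF)^2\Big)\quad\text{for all continuous }F,
\]
where $\delta_iF$ is the largest change of $F$ caused by flipping the spin at $i$.

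Johansson, \"Oberg and Pollicott \cite{JOP} constructed continuous eigenfunctions by random-cluster methods. Van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} constructed integrable ones in the Dobrushin regime. Makhmudov \cite{Mak} extended the latter to all $\beta<\beta_c$, using the log-Sobolev inequality of \cite{BD}. The strongest results known to us are the following.

\begin{thm}[{\cite[Theorem A]{Mak}; for (iii) also \cite{JOP}}]\label{known}
Let $\beta<\beta_c$.
\begin{itemize}
\item[(i)] If $\sum_kkJ(k)^2<\infty$, then $\mu$ and $\nu$ satisfy the GCB.
\item[(ii)] If $J(k)=O(k^{-1})$, there is a non-negative principal eigenfunction in $L^1(\nu)$.
\item[(iii)] If $\sum_ir_i^2<\infty$, there is a positive continuous principal eigenfunction.
\end{itemize}
\end{thm}

These are sufficient conditions, and they say nothing about $\beta\ge\beta_c$. We replace each of them by an equivalence. The two half-lines interact through the Hankel matrix
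\[
H_{ij}:=\beta J(i+j),\qquad i\ge1,\ j\ge0,
\]
which couples the sites $-i$ and $j$. We write $|\cdot|$ for the $\ell^2$ norm of a vector. For a matrix $A$, $\|A\|$ is the operator norm, $\|A\|_2$ the Hilbert--Schmidt norm, and $\|A\|_4:=\|A^TA\|_2^{1/2}$ the Schatten $4$-norm. Thus $\|H\|_2^2=\beta^2\sum_kkJ(k)^2$, and $\|H\|_4<\infty$ means that
\begin{equation}\label{S4}
\sum_{j,j'\ge0}\Big(\sum_{i\ge1}J(i+j)J(i+j')\Big)^2<\infty .
\end{equation}

\begin{mainthm}\label{A}
Let $J\ge0$ be summable and not identically zero, and let $\beta>0$.
\begin{itemize}
\item[(i)] If $\beta<\beta_c$, then $\mu$ and $\nu$ satisfy the GCB with constant $\chi/4$. Conversely, if some Gibbs measure or eigenprobability satisfies the GCB with constant $D$, then $D\ge\chi/8$ and $\beta<\beta_c$.
\item[(ii)] Let $\beta<\beta_c$. A principal eigenfunction exists in $L^1(\nu)$ if and only if \eqref{S4} holds. In that case it is a multiple of $h:=d\mu_+/d\nu$, which is almost everywhere positive and lies in $L^p(\nu)$ for all $p<\infty$. Otherwise $\mu_+\perp\nu$.
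\item[(iii)] A continuous principal eigenfunction exists if and only if $\beta<\beta_c$ and $\sum_ir_i^2<\infty$.
\item[(iv)] Let $\beta<\beta_c$ and $\sum_kkJ(k)^2<\infty$. There are $c,C>0$ such that
\begin{equation}\label{twosided}
c\,|Hx|^2-C\le\log h(x)\le\tfrac{\chi}{2}\,|Hx|^2\qquad\text{for $\nu$-a.e. }x .
\end{equation}
If moreover $\sum_ir_i^2=\infty$, then $h$ is essentially unbounded on every cylinder, so no version of $h$ has a point of continuity.
\end{itemize}
\end{mainthm}

For the standard model we can say more, also at and beyond the critical point.

\begin{mainthm}\label{B}
Let $J(k)=k^{-\alpha}$.
\begin{itemize}
\item[(i)] If $1<\alpha\le\frac32$ and $\beta<\beta_c$, then $h\in\bigcap_{p<\infty}L^p(\nu)$, and $h$ is essentially unbounded on every cylinder. As $t\to\infty$, the function $T(t):=-\log\nu(\log h>t)$ satisfies
\[
T(t)\asymp t^{1/(3-2\alpha)}\quad\text{if }\alpha<\tfrac32,\qquad \log T(t)\asymp t\quad\text{if }\alpha=\tfrac32 .
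\]
\item[(ii)] If $1<\alpha<2$ and $\beta=\beta_c$, then $\mu$ and $\nu$ are unique, but $\mu_+\perp\nu$ and there is no principal eigenfunction in $L^1(\nu)$.
\item[(iii)] If $1<\alpha\le\frac32$ and $\beta>\beta_c$, there is no principal eigenfunction in $L^1(\nu)$, for any eigenprobability $\nu$.
\end{itemize}
\end{mainthm}

\begin{remark}
\begin{itemize}
\item[(1)] Essential discontinuity of $h$ for $\alpha<\frac32$ was conjectured in \cite{EFMV} and again in \cite{Mak}. Sharpness of the condition $\sum_ir_i^2<\infty$ was expected in \cite{JOP}. Theorem \ref{A}(iii),(iv) proves both and includes $\alpha=\frac32$. The earlier negative results concern other regimes. The failure of the $g$-measure property \cite{BEEL} rules out continuous eigenfunctions for $\alpha$ near $1$ and large $\beta$. Discontinuous eigenfunctions were also found for product-type potentials \cite{CDLS} and in an external field \cite{MakF}.

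\item[(2)] We have $J(k)=O(k^{-1})\Rightarrow\sum_kkJ(k)^2<\infty\Rightarrow\eqref{S4}$. Theorem \ref{A}(ii) therefore confirms the expectation in \cite{Mak} that $\sum_kkJ(k)^2<\infty$ suffices. That condition is not necessary. Take $J(2^l)=2^{-al}$ and $J=0$ elsewhere; it then holds only for $a>\frac12$. The $l$-th non-zero antidiagonal of $H$ has Schatten $4$-norm $\beta2^{-al+l/4}$, while $(H^TH)_{jj}\ge\beta^22^{-2al}$ for $j<2^l$. Hence \eqref{S4} holds exactly for $a>\frac14$.

\item[(3)] The proof of Theorem \ref{known}(i) in \cite{Mak} works for all summable $J$ and gives a constant exponential in $\chi$. What is new in Theorem \ref{A}(i) is the constant, optimal within a factor $2$, and the failure at $\beta_c$, which was predicted in \cite{Mak}. For failure under phase coexistence see \cite{CMRU}, and for the nearest-neighbour model on $\Z^d$ see \cite{CGT}.

\item[(4)] For $1<\alpha\le\frac32$, an integrable principal eigenfunction thus exists if and only if $\beta<\beta_c$. We do not decide whether one exists when $\frac32<\alpha\le2$ and there are several Gibbs measures.
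\end{itemize}
\end{remark}

As in \cite{EFMV,JOP}, we view the eigenfunction as the density of the whole-line measure with respect to the half-line measure. We estimate this density by classical correlation inequalities, which are recalled in Section \ref{sec:prelim}. Section \ref{sec:glue} bounds, from below and from above, the effect of attaching the left half-line. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Correlation inequalities and half-line measures}\label{sec:prelim}

\subsection{Ferromagnetic states}
A \emph{ferromagnet} is a finite Ising model with non-negative pair couplings and no field. For finite $V\subset\Z$, let $\la\cdot\ra_V$ be the ferromagnet on $V$ with couplings $\beta J(|u-v|)$. For infinite $V$ it denotes the limit along finite subsets, so that $\mu=\la\cdot\ra_\Z$. We use the following inequalities, which pass to these limits.
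\begin{itemize}
\item \emph{Griffiths} \cite[Chapter 3]{FV}. If $f,g$ are polynomials, or absolutely convergent series, in the spins with non-negative coefficients, then $\la f\ra\ge0$, $\la fg\ra\ge\la f\ra\la g\ra$, and $\la f\ra$ is non-decreasing in the couplings.
\item \emph{FKG} \cite[Chapter 3]{FV}. Increasing functions are non-negatively correlated, also in the presence of arbitrary fields.
\item \emph{GHS} \cite{GHS}. In non-negative fields, the third joint cumulants of the spins are non-positive.
\item \emph{Newman} \cite{N75}. If $U$ is a linear form in the spins with non-negative coefficients, then $\la e^{tU}\ra\le e^{t^2\la U^2\ra/2}$ for all $t\in\R$.
\item \emph{Lebowitz} \cite{Leb}. For four such linear forms,
\begin{equation}\label{leb}
\Cov(U_1U_2,U_3U_4)\le\la U_1U_3\ra\la U_2U_4\ra+\la U_1U_4\ra\la U_2U_3\ra .
\end{equation}
\end{itemize}
Let $G=(\la\sigma_u\sigma_v\ra)_{u,v}$, and let $A,A'$ be symmetric matrices with non-negative entries. By \eqref{leb},
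\begin{equation}\label{lebtr}
\Cov\big(\tfrac12\sigma\cdot A\sigma,\tfrac12\sigma\cdot A'\sigma\big)\le\tfrac12\Tr(AGA'G).
\end{equation}
For $\la\cdot\ra_V$, the row sums of $G$ are at most $\chi$, so $\|G\|\le\chi$ by Schur's test. By Griffiths, replacing the entries of $a\in\ell^1(V)$ by their absolute values can only increase $\la e^{a\cdot\sigma}\ra_V$. Newman's inequality then gives, for $a$ of arbitrary signs,
\begin{equation}\label{subg}
\la e^{a\cdot\sigma}\ra_V\le e^{\chi|a|^2/2}.
\end{equation}
Finally, if $\la e^{tU}\ra\le e^{t^2v/2}$ for all real $t$, averaging over a centred Gaussian $t$ of variance $2\theta$ gives
\begin{equation}\label{sq}
\la e^{\theta U^2}\ra\le(1-2\theta v)^{-1/2}\qquad(0\le2\theta v<1).
\end{equation}

\subsection{The phase transition}
We quote three facts.

(P1) If $\beta<\beta_c$, then $\chi<\infty$. If $\beta\ge\beta_c$, then $\beta\sum_{u\in\Lambda}\sum_{v\notin\Lambda}\la\sigma_0\sigma_u\ra_\Lambda J(|u-v|)\ge1$ for every finite $\Lambda\ni0$ \cite[Section 2]{DCT}; see also \cite{ABF}. For $\Lambda=[-n,n]$, by symmetry, this reads
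\begin{equation}\label{simon}
2\beta\sum_{|u|\le n}\la\sigma_0\sigma_u\ra_{[-n,n]}\;r_{n+1-u}\ge1\qquad(n\ge0,\ \beta\ge\beta_c).
\end{equation}
If $\chi$ were finite, the left side would tend to $0$ by dominated convergence. Hence $\chi=\infty$ for $\beta\ge\beta_c$.

(P2) If $\sum_ir_i=\sum_kkJ(k)<\infty$, then $\beta_c=\infty$ \cite[Section 8.3]{Geo}.

(P3) Let $J(k)=k^{-\alpha}$ with $1<\alpha<2$. The Gibbs measure at $\beta_c$ is unique \cite{ADS}. For $\beta<\beta_c$ and $0<|p|\le\pi$, the infrared bound \cite{FILS,ADS} states that $\sum_u\mu(\sigma_0\sigma_u)e^{ipu}\le C_\alpha\beta^{-1}|p|^{1-\alpha}$. Integrate this against the Fej\'er kernel of order $2n$, which is $O(\min\{n,n^{-1}p^{-2}\})$, and let $\beta\uparrow\beta_c$. The free state is left-continuous in $\beta$, so
\begin{equation}\label{IR}
\sum_{|u|\le n}\mu(\sigma_0\sigma_u)\le Cn^{\alpha-1}\qquad(n\ge1,\ \beta=\beta_c).
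\end{equation}

\subsection{Eigenfunctions as densities}
Let $S$ be the left shift and let $\nu$ be an eigenprobability. It has full support, and
\begin{equation}\label{dual}
\nu(g\cdot f\circ S^n)=\lambda^{-n}\nu(f\cdot\La^ng)\qquad(g\in L^1(\nu),\ f\text{ bounded}).
\end{equation}
If $\La g=\lambda g$, then $\lambda|g|\le\La|g|$, and both sides have the same integral. So $|g|$ is also an eigenfunction. Placing the $n$ new letters in $\La^n1$ at the sites $-n,\dots,-1$ shows that
\begin{equation}\label{hn}
h_n:=\lambda^{-n}\La^n1=\frac{\psi_n}{\nu(\psi_n)},\qquad
\psi_n(x):=\Big\la\exp\sum_{i=1}^n(Hx)_i\,\sigma_{-i}\Big\ra_{[-n,-1]} .
\end{equation}
Jensen's inequality and \eqref{subg} give
\begin{equation}\label{psibd}
1\le\psi_n(x)\le e^{\chi|Hx|^2/2}.
\end{equation}

The next lemma is essentially contained in \cite{EFMV,JOP}.

\begin{lem}\label{density}
Suppose that $\beta\Phi$ has a unique Gibbs measure. Then $\nu=\la\cdot\ra_{\Z_+}$ is the only eigenprobability, and $h_n\nu\to\mu_+$ weakly. A principal eigenfunction exists in $L^1(\nu)$ if and only if $\mu_+\ll\nu$. It is then a multiple of $h=d\mu_+/d\nu$, and $h>0$ almost everywhere.
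\end{lem}

\begin{proof}
By Griffiths, the magnetisations in the half-line plus state are at most those in the whole-line plus state, which vanish. By FKG, the half-line Gibbs measure is therefore unique.

Let $g\ge0$ be local with $\nu(g)=1$, and translate $g\nu$ to the left by $n$ sites. The couplings missing at any fixed site tend to $0$. Every limit point thus satisfies the DLR equations on $\Z$, and so equals $\mu$. By \eqref{dual}, linearity and density,
\[
\lambda^{-n}\nu(f\cdot\La^ng)\to\mu_+(f)\,\nu(g)\qquad(f\in C(X_+),\ g\in L^1(\nu)).
\]
Taking $g=1$ gives $h_n\nu\to\mu_+$. Taking for $g$ an eigenfunction gives $g\nu=\nu(g)\mu_+$. Conversely, if $\mu_+=h\nu$, then \eqref{dual} and the $S$-invariance of $\mu_+$ give $\La h=\lambda h$.

Both $\mu_+$ and $\nu$ are quasi-invariant under single spin flips, so $\{h=0\}$ agrees modulo $\nu$ with a tail event. Since $\nu$ is tail trivial, this event is null.
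\end{proof}

To prove singularity we use Chebyshev's inequality in the following form: $\mu_+\perp\nu$ whenever there are local functions $Q_n$ with
\begin{equation}\label{cheb}
\frac{(\mu(Q_n)-\nu(Q_n))^2}{\Var_\mu Q_n+\Var_\nu Q_n}\to\infty .
\end{equation}

\section{Attaching the left half-line}\label{sec:glue}

Put $b:=\beta r_1$, which bounds all row and column sums of $H$. Define
\[
G^-_{ii'}:=\la\sigma_{-i}\sigma_{-i'}\ra_{-\N},\qquad M:=H^TG^-H .
\]
Let $M^{(n)}_{jj'}:=\la u_ju_{j'}\ra_{[-n,-1]}$, where $u_j:=\sum_{i\le n}H_{ij}\sigma_{-i}$. Then $M^{(n)}\uparrow M$ entrywise, and $(H^TH)_{jj'}\le M_{jj'}\le b^2$.

\subsection{Lower bounds}
The two lemmas below hold for every $\beta>0$.

\begin{lem}\label{twosite}
Let $\la\cdot\ra'$ be a ferromagnet on $[0,m)$ whose couplings are at most $\beta J(|u-v|)$. Let $\la\cdot\ra''$ be obtained by joining it to $\la\cdot\ra_{[-n,-1]}$ through the couplings $H_{ij}$. Then, for $j\ne j'$,
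\[
\la\sigma_j\sigma_{j'}\ra''-\la\sigma_j\sigma_{j'}\ra'\ge\kappa M^{(n)}_{jj'},\qquad \kappa:=(2\cosh^2b\,\cosh^22b)^{-1}.
\]
\end{lem}

\begin{proof}
By Griffiths we may delete all joining couplings except those at $j$ and $j'$. Summing over the left spins and using spin-flip symmetry multiplies the weight of $\la\cdot\ra'$ by a constant times $1+t\sigma_j\sigma_{j'}$, where
\[
t=\frac{\la\sinh u_j\sinh u_{j'}\ra_{[-n,-1]}}{\la\cosh u_j\cosh u_{j'}\ra_{[-n,-1]}}\in\Big[\frac{M^{(n)}_{jj'}}{\cosh^2b},\,1\Big].
\]
For the lower bound on $t$ we used $|u_j|\le b$ in the denominator, and Griffiths to discard the higher-order terms in the numerator. Put $g=\la\sigma_j\sigma_{j'}\ra'$. The other spins exert a field of at most $2b$ on $\sigma_j$, so $0\le g\le\tanh2b$. The correlation increases by
\[
\frac{g+t}{1+gt}-g=\frac{t(1-g^2)}{1+gt}\ge\frac{t}{2\cosh^22b}.\qedhere
\]
\end{proof}

Lemma \ref{twosite} does not see the diagonal of $M$. The Hankel structure recovers it.

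\begin{lem}\label{diag}
Let $q\in\{1,2\}$. If $\sum_{j<j'}M_{jj'}^q<\infty$, then $\sum_{j,j'}M_{jj'}^q<\infty$.
\end{lem}

\begin{proof}
Choose $d$ with $\theta:=\tanh(\beta J(d))>0$. By Griffiths, $G^-_{i+d,i'}\ge G^-_{i+d,i}G^-_{ii'}\ge\theta G^-_{ii'}$. Since $H_{i+d,j}=H_{i,j+d}$,
\[
M_{j,j+d}\ge\sum_{i,i'\ge1}H_{i+d,j}\,G^-_{i+d,i'}\,H_{i',j+d}\ge\theta M_{j+d,j+d}.
\]
This controls all but the first $d$ diagonal entries, and those are finite.
\end{proof}

\subsection{An upper bound}
The $p$-th moment of $\psi_n$ is a partition function for $p$ copies of the left half-line attached to one right half-line. We show that different copies interact only at fourth order in $H$.

\begin{prop}\label{moments}
If $\beta<\beta_c$ and $\|H\|_4<\infty$, then $\sup_n\nu(h_n^p)<\infty$ for every integer $p\ge2$.
\end{prop}

\begin{proof}
Fix $N$ with $\chi\sqrt p\,\beta r_{N+1}\le\frac12$. For $m>N$, let $H'$ be the block $1\le i\le n$, $0\le j<m$ of $H$, with the columns $j<N$ set to zero. Then $\|H'\|_4\le\|H\|_4$, and $\|H'\|\le\beta r_{N+1}$ by Schur's test. Define $\psi'$ as in \eqref{hn}, with $H'$ in place of $H$. We claim that
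\begin{equation}\label{claim}
\log\la(\psi')^p\ra_{[0,m)}-p\log\la\psi'\ra_{[0,m)}\le4p^4\chi^4\|H\|_4^4 .
\end{equation}
As $m\to\infty$, $\la\cdot\ra_{[0,m)}$ tends to $\nu$, and $\psi'$ converges uniformly to a function within a factor $e^{\pm Nb}$ of $\psi_n$. So \eqref{claim} gives $\nu(h_n^p)\le\exp(2pNb+4p^4\chi^4\|H\|_4^4)$, as required.

\smallskip\noindent\emph{Replicas.}
Let $\la\cdot\ra_0$ be the product of $\la\cdot\ra_{[0,m)}$, called the \emph{spine}, and $p$ copies of $\la\cdot\ra_{[-n,-1]}$, called the \emph{pages}. Let $B_a$ be the symmetric matrix that couples page $a$ to the spine through $H'$. Put $B=\sum_aB_a$, $W_a=\frac12\sigma\cdot B_a\sigma$ and
\[
F(t):=\log\Big\la\exp\sum_{a=1}^pt_aW_a\Big\ra_0,\qquad t\in[0,1]^p .
\]
Then $F(0)=0$ and $\partial_a\partial_{a'}F=\Cov_t(W_a,W_{a'})$, where the covariance is taken in the ferromagnet with the added couplings $\sum_at_aB_a$. Let $e_a$ be the unit vectors and $f_a=e_1+\dots+e_a$. The left side of \eqref{claim} equals
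\begin{align}
F(f_p)-\sum_aF(e_a)&=\sum_{a=2}^p\big[F(f_{a-1}+e_a)-F(f_{a-1})-F(e_a)+F(0)\big]\notag\\
&=\sum_{a'<a}\int_0^1\!\!\int_0^1\partial_a\partial_{a'}F(sf_{a-1}+s'e_a)\,ds\,ds' .\label{mixed}
\end{align}

\smallskip\noindent\emph{The two-point function.}
Let $G_s$ be the two-point matrix at $t=(s,\dots,s)$. The matrix $G_0$ is block diagonal, with $\|G_0\|\le\chi$. Also $\|B\|=\sqrt p\,\|H'\|$ and $\|B\|_4^4=2p^2\|H'\|_4^4$. Hence
\begin{equation}\label{norms}
\|BG_0\|\le\tfrac12,\qquad\|BG_0\|_4^4\le2p^2\chi^4\|H\|_4^4 .
\end{equation}
As in \cite{GJ}, inequality \eqref{leb} gives $\frac{d}{ds}G_s\le G_sBG_s$ entrywise. The series $\Gamma_s:=\sum_{k\ge0}s^kG_0(BG_0)^k$ converges on $[0,1]$ and solves $\frac d{ds}\Gamma_s=\Gamma_sB\Gamma_s$ with $\Gamma_0=G_0$. Let $E_s$ be the entrywise positive part of $G_s-\Gamma_s$. Then
\[
\tfrac d{ds}(G_s-\Gamma_s)\le(G_s-\Gamma_s)BG_s+\Gamma_sB(G_s-\Gamma_s)\le E_sBG_s+\Gamma_sBE_s,
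\]
so $E_s=0$ by Gr\"onwall's lemma. By Griffiths, the two-point matrix at any $t\in[0,1]^p$ is therefore entrywise at most $\Gamma_1$.

\smallskip\noindent\emph{Conclusion.}
For $a\ne a'$, \eqref{lebtr} now gives
\[
\Cov_t(W_a,W_{a'})\le\frac12\sum_{k,l\ge0}\Tr\big(B_aG_0(BG_0)^kB_{a'}G_0(BG_0)^l\big).
\]
Each trace is a sum over closed walks that visit pages $a$ and $a'$ and pass between the spine and a page exactly $q=k+l+2$ times. Such a walk needs $q\ge4$, so the other terms vanish. For $q\ge4$, non-negativity of the entries and H\"older's inequality for Schatten norms bound the trace by
\[
\Tr\big((BG_0)^q\big)\le\|BG_0\|_4^4\,\|BG_0\|^{q-4}.
\]
By \eqref{norms},
\[
\Cov_t(W_a,W_{a'})\le p^2\chi^4\|H\|_4^4\sum_{q\ge4}(q-1)2^{4-q}=8p^2\chi^4\|H\|_4^4 .
\]
Inserting this in \eqref{mixed} proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

\subsection{The first part}
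Let $\beta<\beta_c$, and let $\la\cdot\ra$ be $\mu$ or $\nu$. By uniform approximation it suffices to treat local $F$. We compare $F$ with a linear function, a device used by Newman \cite{N80} for covariances. Put
\[
Y=\tfrac12\sum_i(\delta_iF)\sigma_i,\qquad U=\tfrac12(Y+F),\qquad V=\tfrac12(Y-F).
\]
The functions $U$ and $V$ are increasing, $F=U-V$ and $Y=U+V$. The FKG and Jensen inequalities give
\[
\la e^F\ra\le\la e^U\ra\la e^{-V}\ra,\qquad
\la e^U\ra e^{\la V\ra}\le\la e^U\ra\la e^V\ra\le\la e^Y\ra,\qquad
\la e^{-V}\ra e^{-\la U\ra}\le\la e^{-Y}\ra .
\]
Combining these with \eqref{subg},
\[
\la e^{F-\la F\ra}\ra\le\la e^Y\ra\la e^{-Y}\ra\le\exp\Big(\frac\chi4\sum_i(\delta_iF)^2\Big).
\]

Conversely, let $\tau$ be a Gibbs measure on $\Z$ or $\Z_+$ that satisfies the GCB with constant $D$. Put $\Sigma_n=\sum_{0\le i<n}\sigma_i$. For $t>0$ we have $\tau(e^{t\Sigma_n})\,\tau(e^{-t\Sigma_n})\le e^{8Dt^2n}$, because the means cancel. The couplings between $[0,n)$ and its complement sum to at most $2\beta\sum_{i\le n}r_i=o(n)$. So the DLR equations and spin-flip symmetry give
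\[
\la e^{t\Sigma_n}\ra_{[0,n)}\le e^{4Dt^2n+o(n)}.
\]
For $n=kl$, the left side is at least $\la e^{t\Sigma_l}\ra_{[0,l)}^k$ by Griffiths. Letting $k\to\infty$ and then $t\to0$ yields $\la\Sigma_l^2\ra_{[0,l)}\le8Dl$. Again by Griffiths,
\begin{equation}\label{block}
\la\Sigma_l^2\ra_{[0,l)}\ge(l-2R)\sum_{|u|\le R}\la\sigma_0\sigma_u\ra_{[-R,R]}\qquad(2R<l).
\end{equation}
Letting $l\to\infty$ and then $R\to\infty$ gives $\chi\le8D$. Hence $\beta<\beta_c$ by (P1).

\subsection{The second part}
Suppose that \eqref{S4} holds. By Proposition \ref{moments}, $(h_n)$ is bounded in every $L^p(\nu)$, $p<\infty$. Since $h_n\nu\to\mu_+$, we get $\mu_+=h\nu$ with $h\in\bigcap_{p<\infty}L^p(\nu)$, and $h_n\to h$ weakly in $L^2(\nu)$. Lemma \ref{density} gives the remaining claims about $h$.

Suppose that \eqref{S4} fails. As $M\ge H^TH$ entrywise, Lemma \ref{diag} shows that $s_m:=\sum_{j<j'<m}M_{jj'}^2\to\infty$. Let
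\[
Q_m:=\sum_{0\le j<j'<m}M_{jj'}\sigma_j\sigma_{j'} .
\]
The infinite-volume limit of Lemma \ref{twosite} is $\mu(\sigma_j\sigma_{j'})-\nu(\sigma_j\sigma_{j'})\ge\kappa M_{jj'}$. Thus $\mu(Q_m)-\nu(Q_m)\ge\kappa s_m$. By \eqref{lebtr}, the variance of $Q_m$ under either measure is at most $\chi^2s_m$. So \eqref{cheb} holds and $\mu_+\perp\nu$. By Lemma \ref{density}, there is no principal eigenfunction in $L^1(\nu)$.

\subsection{The third part}
Sufficiency is Theorem \ref{known}(iii), and we include a short proof. We have $|Hx|^2\le\beta^2\sum_ir_i^2$, so by \eqref{psibd} the $\psi_n$ are uniformly bounded above and below. The inequality $|e^s-e^t|\le|s-t|(e^s+e^t)$, Cauchy--Schwarz and \eqref{subg} give $|\psi_n(x)-\psi_n(y)|\le C|Hx-Hy|$. If $x$ and $y$ agree on $[0,m)$, then $|Hx-Hy|^2\le4\beta^2\sum_{i>m}r_i^2$. By Arzel\`a--Ascoli, $(h_n)$ has a uniform limit point, which is a positive continuous version of $d\mu_+/d\nu$. It solves the eigenfunction equation everywhere, since $\nu$ has full support.

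For necessity, let $\beta>0$ be arbitrary and let $g$ be a continuous principal eigenfunction. Then $|g|$ is one too. If $|g|$ vanished at a point, it would vanish on all iterated preimages of that point, which are dense. So $\min|g|>0$. From $(\min|g|)h_n\le|g|\le(\max|g|)h_n$ we obtain $K<\infty$ with
\begin{equation}\label{ratio}
\psi_n(x)\le K\psi_n(y)\qquad\text{for all }n,x,y .
\end{equation}

Apply Lemma \ref{twosite} with \emph{independent} spins on $[0,m)$. The marginal of $\la\cdot\ra''$ on $[0,m)$ is proportional to the function $\psi_{n,m}$ obtained from $\psi_n$ by keeping only the columns $j<m$ of $H$. Evaluating at the all-plus configuration and using Griffiths,
\[
\frac{\psi_{n,m}(+)}{2^{-m}\sum_{x\in\{\pm1\}^m}\psi_{n,m}(x)}
=\Big\la\prod_{j<m}(1+\sigma_j)\Big\ra''
\ge\sum_{j<j'<m}\la\sigma_j\sigma_{j'}\ra''
\ge\kappa\sum_{j<j'<m}M^{(n)}_{jj'} .
\]
As $m\to\infty$, $\psi_{n,m}\to\psi_n$ uniformly, so \eqref{ratio} gives $\sum_{j<j'}M^{(n)}_{jj'}\le K/\kappa$. Let $n\to\infty$ and apply Lemma \ref{diag}. Since $\sum_jH_{ij}=\beta r_i$, we find
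\begin{equation}\label{energy}
\sum_{i,k\ge1}r_i\,G^-_{ik}\,r_k=\beta^{-2}\sum_{j,j'}M_{jj'}<\infty .
\end{equation}
The terms $i=k$ give $\sum_ir_i^2<\infty$.

Suppose that $\beta\ge\beta_c$. Use \eqref{simon} with $n=i-1$, translated to the interval $[-(2i-1),-1]$ centred at $-i$. By Griffiths, it gives $2\beta\sum_kG^-_{ik}r_k\ge1$ for every $i\ge1$. Then \eqref{energy} forces $\sum_ir_i<\infty$, and so $\beta_c=\infty$ by (P2). This is a contradiction.

\subsection{The fourth part}
We begin with an integrability estimate. Let $A$ be a matrix with summable rows $A_i$ and $0<\|A\|_2<\infty$. By \eqref{subg} and \eqref{sq}, $\nu(\exp[(Ax)_i^2/(4\chi|A_i|^2)])\le\sqrt2$ for every non-zero row. Convexity of the exponential, with weights $|A_i|^2/\|A\|_2^2$, gives
\begin{equation}\label{HS}
\nu\Big(\exp\frac{|Ax|^2}{4\chi\|A\|_2^2}\Big)\le\sqrt2 .
\end{equation}
Split $H=H^{<N}+H^{\ge N}$ according to the column index. Then $|H^{<N}x|\le Nb$, and $\|H^{\ge N}\|_2\to0$ because $\|H\|_2<\infty$. So $\nu(e^{t|Hx|^2})<\infty$ for every $t$. By \eqref{psibd},
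\begin{equation}\label{normal}
1\le\nu(\psi_n)\le C_0:=\nu\big(e^{\chi|Hx|^2/2}\big)<\infty .
\end{equation}

To bound $\psi_n$ from below we use, as in \cite{JOP}, the Edwards--Sokal coupling \cite{ES} for $\la\cdot\ra_{[-n,-1]}$. Given the spins, each pair $\{u,v\}$ with equal spins is opened independently with probability $1-e^{-2\beta J(|u-v|)}$. Given the open pairs, the clusters carry independent uniform signs. Each site is isolated with probability at least $e^{-4b}$. With $a=Hx$, Jensen's inequality gives
\[
\psi_n(x)=\mathbb E\prod_{\text{clusters }\mathcal C}\cosh\Big(\sum_{-i\in\mathcal C}a_i\Big)
\ge\mathbb E\prod_{-i\text{ isolated}}\cosh a_i
\ge\exp\Big(e^{-4b}\sum_{i\le n}\log\cosh a_i\Big).
\]
Since $|a_i|\le b$, we have $\log\cosh a_i\ge a_i^2/(2\cosh^2b)$. Put $c=e^{-4b}/(2\cosh^2b)$. By \eqref{psibd} and \eqref{normal}, for $n\ge m$,
\[
C_0^{-1}\exp\Big(c\sum_{i\le m}(Hx)_i^2\Big)\le h_n(x)\le e^{\chi|Hx|^2/2}.
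\]
These bounds pass to the weak limit $h$. Letting $m\to\infty$ proves \eqref{twosided}.

Now assume that $\sum_ir_i^2=\infty$. If $x$ has finitely many minus signs, then $Hx$ differs from $(\beta r_i)_i$ by a summable sequence, so $|Hx|=\infty$. Such $x$ are dense. The function $|Hx|^2$ is a sum of non-negative continuous functions, hence lower semicontinuous. For every $t$, the set $\{|Hx|^2>t\}$ is therefore open and dense, and it meets each cylinder in a set of positive $\nu$-measure. By \eqref{twosided}, $h$ is essentially unbounded on each cylinder. \qed

\section{Proof of Theorem \ref{B}}\label{sec:B}

Here $r_i\asymp i^{1-\alpha}$. The positive constants $c,C$ depend only on $\alpha$ and $\beta$ and may change from line to line.

\subsection{The first part}
We have $\sum_kkJ(k)^2<\infty$ and $\sum_ir_i^2=\infty$. In view of Theorem \ref{A}(ii),(iv), only the tail estimates need proof. Put $\rho_N:=\sum_{i\le N}i^{2-2\alpha}$. Then $\rho_N\ge N^{3-2\alpha}$. Moreover $\rho_N\asymp N^{3-2\alpha}$ if $\alpha<\frac32$, and $\rho_N\asymp\log N$ if $\alpha=\frac32$.

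By Griffiths, the cylinder $\{x_0=\dots=x_{N-1}=1\}$ has $\nu$-measure at least $2^{-N}$. On it, $(Hx)_i\ge\beta(r_i-2r_{i+N})\ge\beta r_i/2$ for $i\le cN$. Hence $|Hx|^2\ge c\rho_N$ there, for large $N$.

In the other direction, $|(H^{<N}x)_i|\le C\min\{i^{1-\alpha},Ni^{-\alpha}\}$, so $|H^{<N}x|^2\le C\rho_N$ for all $x$. Also $\|H^{\ge N}\|_2^2\le CN^{2-2\alpha}$, so \eqref{HS} gives $\nu(|H^{\ge N}x|^2>\rho_N)\le\sqrt2e^{-cN}$.

By \eqref{twosided}, for large $N$,
\[
\nu(\log h>c\rho_N)\ge2^{-N},\qquad\nu(\log h>C\rho_N)\le\sqrt2\,e^{-cN}.
\]
Since $T$ is monotone, the claim follows.

\subsection{The second part}
By (P3) and Lemma \ref{density}, $\mu$ and $\nu$ are unique, and it suffices to prove that $\mu_+\perp\nu$. We show that the left half-line shifts a block correlation by an amount of order one on every scale, and then average over scales.

\smallskip\noindent\emph{Block spins.}
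For $N\ge4$ let $Y_N:=N^{-\alpha/2}\sum_{N\le j<2N}\sigma_j$. By Griffiths and \eqref{IR}, for $N\le N'$,
\begin{equation}\label{Yup}
0\le\nu(Y_NY_{N'})\le\mu(Y_NY_{N'})\le C(NN')^{-\alpha/2}N(N')^{\alpha-1}=C(N/N')^{1-\alpha/2}.
\end{equation}
For a lower bound we average \eqref{simon} over boxes, as was done for long-range percolation in \cite{BB}. Summing over $0\le n<R$ and using Griffiths,
\[
R\le2\beta\sum_{|u|\le R}\la\sigma_0\sigma_u\ra_{[-R,R]}\sum_{k=1}^{2R}r_k\le CR^{2-\alpha}\sum_{|u|\le R}\la\sigma_0\sigma_u\ra_{[-R,R]} .
\]
Together with \eqref{block} for $l=N$ and $R=\lfloor N/4\rfloor$, and Griffiths once more, this gives $c_0>0$ with
\begin{equation}\label{Ylow}
\nu(Y_N^2)\ge c_0\qquad(N\ge4).
\end{equation}
By \eqref{Yup} we can fix an integer $L\ge4$ such that $Q_N:=Y_NY_{LN}$ satisfies $\nu(Q_N)^2\le c_0^2/2$ for all $N\ge4$. Then Griffiths and \eqref{Ylow} give
\begin{equation}\label{varQ}
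\Var_\nu Q_N\ge\nu(Y_N^2)\,\nu(Y_{LN}^2)-\nu(Q_N)^2\ge c_0^2/2 .
\end{equation}

\smallskip\noindent\emph{One scale.}
Put $Y=Y_N+Y_{LN}$. Let $U$ be the image of $Y_N$ under the reflection $j\mapsto-1-j$, and let $\la\cdot\ra_0:=\la\cdot\ra_{-\N}\otimes\nu$. A site in the support of $U$ and a site in the support of $Y$ are at distance at most $4LN$. So for $0<\varepsilon\le\beta(4L)^{-\alpha}$, the coefficients of $\varepsilon UY$ are at most the corresponding couplings between the half-lines. By Griffiths,
\begin{equation}\label{gap0}
\mu(Q_N)-\nu(Q_N)\ge\frac{\la Q_Ne^{\varepsilon UY}\ra_0}{\la e^{\varepsilon UY}\ra_0}-\nu(Q_N)
=\frac{1}{\la e^{\varepsilon UY}\ra_0}\sum_{k\ge0}\frac{\varepsilon^k}{k!}\la U^k\ra_0\Cov_\nu(Q_N,Y^k).
\end{equation}
All terms of the series are non-negative. Since $Y^2=2Q_N+Y_N^2+Y_{LN}^2$, the term $k=2$ is at least $\varepsilon^2\la U^2\ra_0\Var_\nu Q_N$. By \eqref{Ylow} and \eqref{varQ}, this is at least $\varepsilon^2c_0^3/2$.

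For the denominator, Newman's inequality for $U$ and for $Y$, together with \eqref{sq}, gives
\[
\la e^{\varepsilon UY}\ra_0\le\nu\big(e^{\varepsilon^2\la U^2\ra_0Y^2/2}\big)\le\big(1-\varepsilon^2\la U^2\ra_0\,\nu(Y^2)\big)^{-1/2}.
\]
By \eqref{Yup} we can fix $\varepsilon$, independent of $N$, so small that this is at most $2$. Thus \eqref{gap0} gives
\begin{equation}\label{gap}
\mu(Q_N)-\nu(Q_N)\ge\delta:=\varepsilon^2c_0^3/4\qquad(N\ge4).
\end{equation}

\smallskip\noindent\emph{Many scales.}
By \eqref{leb} and \eqref{Yup}, under either $\mu$ or $\nu$,
\[
\Cov(Q_{L^k},Q_{L^l})\le CL^{-(2-\alpha)|k-l|}.
\]
So $n^{-1}\sum_{k=1}^nQ_{L^k}$ has variance $O(1/n)$ under both measures. By \eqref{gap}, its two means differ by at least $\delta$. Hence \eqref{cheb} holds, and $\mu_+\perp\nu$.

\subsection{The third part}
Let $\mu^\pm$ be the plus and minus states on $\Z$, and let $m_*:=\mu^+(\sigma_0)>0$. Let $\nu^+$ be the plus state on $\Z_+$, which stochastically dominates every eigenprobability.

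Suppose that an eigenprobability $\nu$ admits an integrable principal eigenfunction $g$. Then $\tau:=|g|\nu/\nu(|g|)$ is an equilibrium state \cite[Proposition 3.1]{EFMV}. It is therefore the marginal of a translation-invariant Gibbs measure \cite[Theorem 15.39]{Geo}. By Raoufi's theorem \cite{Rao}, every such measure is a convex combination of $\mu^+$ and $\mu^-$. After a global spin flip if necessary, we may assume that $\mu^+$ has positive weight, so that its marginal on $X_+$ is absolutely continuous with respect to $\nu$. To reach a contradiction, we construct increasing local events $A_n$ in $X_+$ with $\nu^+(A_n)\to0$ and $\inf_n\mu^+(A_n)>0$.

Put $a_j:=\frac12m_*\beta r_{j+1}$. Then $\sum_ja_j^2=\infty$, because $\alpha\le\frac32$. Let
\[
U_n:=\sum_{0\le j<n}a_j\sigma_j,\qquad\Theta_n(t):=\log\nu^+(e^{tU_n}),\qquad\nu_n:=e^{U_n-\Theta_n(1)}\nu^+ .
\]
Under $\nu_n$ the total field at any site is at most $3b$. By FKG,
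\[
v_n:=\Theta_n''(1)=\Var_{\nu_n}U_n\ge(\cosh3b)^{-2}\sum_{j<n}a_j^2\to\infty .
\]
By GHS, $\Theta_n''$ is non-increasing on $[0,1]$, so $\Theta_n'(1)-\Theta_n(1)=\int_0^1t\,\Theta_n''(t)\,dt\ge v_n/2$. Set $A_n:=\{U_n\ge\Theta_n'(1)-2\sqrt{v_n}\}$. The inequalities of Chebyshev and Markov give
\[
\nu_n(A_n)\ge\tfrac34,\qquad\nu^+(A_n)\le e^{-v_n/2+2\sqrt{v_n}}\to0 .
\]

It remains to compare $\mu^+$ with $\nu_n$. Consider the increasing event
\[
E:=\Big\{\sum_{i=1}^k\sigma_{-i}\ge\tfrac12m_*k\ \text{ for all }k\ge1\Big\}.
\]
By the ergodic theorem, there is $k_0$ such that these inequalities hold for all $k>k_0$ with positive $\mu^+$-probability. Intersecting with $\{\sigma_{-1}=\dots=\sigma_{-k_0}=1\}$ and using FKG shows that $\mu^+(E)>0$. Since $J$ is decreasing, summation by parts gives $\sum_iH_{ij}\sigma_{-i}\ge a_j$ on $E$, for every $j\ge0$.

For $R\ge n$, let $\mu_R^+$ be the Gibbs distribution in $[-R,R]$ with plus boundary conditions, viewed as a measure on $X$. Then $\mu_R^+(E)\ge\mu^+(E)$. Given a left configuration in $E$, the spins in $[0,R]$ follow the half-line distribution with plus boundary conditions and additional fields at least $a_j$. By FKG, the conditional probability of $A_n$ can only decrease if these fields are lowered to $a_j\mathbf 1_{\{j<n\}}$. Letting $R\to\infty$, we obtain
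\[
\mu^+(A_n)\ge\mu^+(E)\,\nu_n(A_n)\ge\tfrac34\mu^+(E)>0 .
\]
This is the required contradiction. \qed

\end{document}
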